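\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A Short Proof of Pouzo's Maximal Inequality\\ under General Mixing Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of Pouzo's generic chaining bound for empirical processes with arbitrary mixing rates. The original proof couples the data with independent blocks at every level of the chain, and then applies Bernstein's inequality, a union bound and tail integration. We replace these steps by one telescoping sum for the logarithm of an exponential average. The theorem is obtained in full, with the absolute constant $53$. The argument also allows other block lengths, and shows that the $\tau$-coefficient is needed only for pairs of observations.
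\end{abstract}

\section{Introduction}

Uniform limit theorems for a stationary process $(X_i)_{i\in\mathbb Z}$ commonly rest on a maximal inequality
\begin{align}\label{eqn:intro}
\Big\Vert \sup_{f,f_0\in\mathcal F}|G_n[f-f_0]|\Big\Vert_{L^1(P)}\le\Gamma,
\qquad G_n[f]:=n^{-1/2}\sum_{i=1}^n\big(f(X_i)-E[f(X_0)]\big).
\end{align}
Pouzo \cite[Theorem 1]{Pouzo} obtained such an inequality with no restriction on the speed of mixing. His $\Gamma$ is a sum of two chaining functionals in which the norm changes from one level of the chain to the next. This paper provides an elementary proof of that theorem.

The usual route to \eqref{eqn:intro} is to couple blocks of data with independent copies. It was taken by Doukhan, Massart and Rio \cite{DMR} for summable $\beta$-mixing coefficients. Deb and Mukherjee \cite{DM} use it, with scale-dependent block lengths, to get bracketing bounds without summability, and Amorino, Brownlees and Ghosh \cite{ABG} combine a coupling with generic chaining. Closest to this paper is the proof in \cite{Pouzo}, which is the only earlier proof of the theorem that we know. It builds a block-independent process for each level from the coupling theorem for the $\tau$-coefficient (cf.\ \cite{DP}).

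We show that the auxiliary processes are unnecessary. The coefficient $\tau$ is defined by testing conditional laws against Lipschitz functions, and the exponential of a bounded block sum is such a function. Hence the definition itself controls conditional exponential moments, up to a random error of small mean. A product of these errors can have a very large mean; indeed, the comparison of Laplace transforms used by Merlev\`ede, Peligrad and Rio \cite{MPR} carries a factor exponential in the range of the whole sum. We therefore take the logarithm \emph{before} the expectation. The errors then add, and their first moments suffice.

The tools have known origins. The logarithm of an exponential average is the potential of the exponential weights algorithm \cite{CBL}. Ab\'el\`es, Clerico and Neu \cite{ACN} apply that algorithm to interleaved subsequences of mixing data, following \cite{WO}, under an almost sure bound on the conditional bias. The chain and the intersection of two partition sequences are Talagrand's \cite{Talagrand}, and are also used in \cite{Pouzo}. For chaining through positive parts of maxima, see \cite{vdGL}. The variance bound and the idea of its proof are due to Rio \cite{Rio}. Our contribution is the finite-class estimate in Lemma \ref{lem:finite}, together with the observation that it yields the whole theorem. None of the cited results is assumed in the proofs.

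Section \ref{sec:main} states the inequality and Section \ref{sec:proofs} proves it. The variance bound is proved in the Appendix.

\section{A Maximal $L^1(P)$ Inequality}\label{sec:main}

The proof has two steps. The first bounds the expected amount by which a maximum over finitely many functions exceeds a Bernstein-type threshold. The second applies this bound to the rescaled links of a chain, and produces a single integrable random variable that controls all links at once.

We first recall the definitions of \cite{Pouzo}. The process $(X_i)_{i\in\mathbb Z}$ is stationary with law $P$ and takes values in a Polish space $\mathbb X$, and $\mathcal M^t:=\sigma(X_i:i\le t)$. The class $\mathcal F$ is a non-empty set of bounded measurable real functions on $\mathbb X$. We write $\|f\|_{L^\infty}:=\sup_x|f(x)|$, $S_n:=\sqrt n\,G_n$ and $x_+:=\max\{x,0\}$.

\paragraph{Measure of Dependence.}
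Let $\mathcal C:=\{\lambda(f-f'):\lambda\ge0,\ f,f'\in\mathcal F\}$ and
\[
d(x,y):=\sup\{|h(x)-h(y)|:h\in\mathcal C,\ \|h\|_{L^\infty}\le1\}.
\]
By scaling,
\begin{align}\label{eqn:lip}
|h(x)-h(y)|\le\|h\|_{L^\infty}\,d(x,y),\qquad\forall h\in\mathcal C.
\end{align}
Let $\Lambda_m$ be the set of measurable $\phi:\mathbb X^m\to\mathbb R$ such that $|\phi(x)-\phi(y)|\le\sum_{i=1}^m d(x_i,y_i)$ for all $x,y$. For $q\in\mathbb N$ and $k\in\mathbb N_0$, put
\begin{align}
\tau(q)&:=\max_{1\le m\le q}\ \sup_{1\le t_1\le\dots\le t_m}\frac1m\,
E\sup_{\phi\in\Lambda_m}\big|E[\phi(X_{\mathbf t})\mid\mathcal M^{-q}]-E[\phi(X_{\mathbf t})]\big|,\label{eqn:tau}\\
\alpha(k)&:=\sup_{\|\phi\|_{L^\infty}\le1}E\big|E[\phi(X_0)\mid\mathcal M^{-k}]-E[\phi(X_0)]\big|,\label{eqn:alpha}
\end{align}
where $X_{\mathbf t}:=(X_{t_1},\dots,X_{t_m})$.\footnote{We apply \eqref{eqn:tau} only to finitely many $\phi$ at a time, so the measurability convention for the inner supremum is immaterial. The time index of $X_0$ in \eqref{eqn:alpha} is implicit in \cite{Pouzo}; it is the one used in the variance calculation there.} Since $d\le2$, we always have $\tau(q)\le2$.

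\paragraph{Measure of Complexity.}
A sequence $(\mathcal T_l)_{l\ge0}$ of partitions of $\mathcal F$ is \emph{admissible of order $r$} if $\mathcal T_0=\{\mathcal F\}$, each partition refines the preceding one, and $\card\mathcal T_l\le2^{2^{l/r}}$. Let $D(f,\mathcal T_l)(x)$ be the supremum of $|f_1(x)-f_2(x)|$ over $f_1,f_2$ in the cell of $\mathcal T_l$ that contains $f$.

\begin{definition}[\cite{Pouzo}]\label{def:gamma}
For $p,r>0$ and quasi-norms $\mathbf d=(d_l)_{l\ge0}$,
\[
\gamma_{p,r}(\mathcal F,\mathbf d):=\sqrt2\,\inf\,\sup_{f\in\mathcal F}\sum_{l=0}^\infty2^{l/p}d_l(D(f,\mathcal T_l)),
\]
the infimum being over admissible sequences of order $r$.
\end{definition}

\paragraph{Notion of distance.}
Let $H_h(s):=P(|h(X_0)|>s)$ and $Q_h(u):=\inf\{s\ge0:H_h(s)\le u\}$. For $q\in\mathbb N$, put
\[
\|h\|_{2,q}^2:=\sum_{k=0}^q\int_0^1 1\{u\le\alpha(k)\}\,Q_h^2(u)\,du,
\qquad \|h\|_{\infty,q}:=q\|h\|_{L^\infty}.
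\]
Both $\|h\|_{2,q}$ and $\|h\|_{\infty,q}$ are absolutely homogeneous in $h$ and non-decreasing in $|h|$. A sequence $\mathbf q:\mathbb N_0\to\mathbb N$ defines the families $\|\cdot\|_{2,\mathbf q}:=(\|\cdot\|_{2,\mathbf q(l)})_{l\ge0}$ and $\|\cdot\|_{\infty,\mathbf q}:=(\|\cdot\|_{\infty,\mathbf q(l)})_{l\ge0}$.

\paragraph{Choice of block length.}
The block lengths of \cite{Pouzo} are\footnote{The set can be empty if $l\le1$ and $\tau(n)>1$. In that case we put $\mathbf q_n(l):=n$.}
\begin{align}\label{eqn:qn}
\mathbf q_n(l):=\min\{s\in\{1,\dots,n\}:n\tau(s)\le s2^{l/2}\}.
\end{align}
The proof works for any sequence $\mathbf q$ for which
\begin{align}\label{eqn:kappa}
\kappa_n(\mathbf q):=\sum_{l=0}^\infty2^{-l}\,\frac{n\tau(\mathbf q(l))}{\mathbf q(l)}
\end{align}
is finite. For the choice \eqref{eqn:qn}, $\kappa_n(\mathbf q_n)\le\sum_{l\ge0}2^{-l}\max\{2,2^{l/2}\}<5$.

\paragraph{Main Result.}
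The case $\mathbf q=\mathbf q_n$ of the following statement is Theorem 1 of \cite{Pouzo}, where the constant is allowed to depend on $a$ and $b$.

\begin{theorem}\label{thm:main}
Let $a,b\ge1$ and $n\in\mathbb N$, and let $\mathbf q:\mathbb N_0\to\mathbb N$ satisfy $\kappa_n(\mathbf q)<\infty$. Then
\[
\Big\Vert\sup_{f,f_0\in\mathcal F}|G_n[f-f_0]|\Big\Vert_{L^1(P)}
\le\mathbb L\left(\frac{\gamma_{1,b}(\mathcal F,\|\cdot\|_{\infty,\mathbf q})}{\sqrt n}+\gamma_{2,a}(\mathcal F,\|\cdot\|_{2,\mathbf q})\right)
\]
with $\mathbb L=\sqrt2\,(22+3\kappa_n(\mathbf q))$. In particular, for $\mathbf q=\mathbf q_n$ the inequality holds with $\mathbb L=53$.
\end{theorem}

\begin{proof}
See Section \ref{sec:proof.main}.
\end{proof}

\subsection{Interpretation and Implications of Theorem \ref{thm:main}}

\subsubsection{Comparison with the original proof}

In \cite{Pouzo}, each link of the chain is split into a block-independent part, a coupling error and a remainder due to the incomplete last block. The first part requires the coupling theorem, a Bernstein inequality, a union bound and tail integration (Lemmas A.1 and 3.2--3.4 there). The second requires coupling estimates and a comparison of the $\tau$-coefficients of different classes (Lemmas A.2--A.4), and is summed over the levels separately.

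Here the links are not split, and Lemma \ref{lem:finite} takes the place of all these steps. Apart from the variance bound, which both proofs need, it uses only Jensen's inequality and elementary bounds for $e^y$ on $[-1,1]$.

\subsubsection{Pairs of observations suffice}

Coupling a block involves its entire conditional law, whereas our argument needs only two conditional moments of the block sum. Let $\tau_*(q)$ be given by \eqref{eqn:tau} with the maximum restricted to $m\le\min\{2,q\}$.

\begin{proposition}\label{pro:pairs}
Theorem \ref{thm:main} remains true when $\tau$ is replaced by $\tau_*$ in \eqref{eqn:qn} and \eqref{eqn:kappa}.
\end{proposition}

\begin{proof}
See Section \ref{sec:proof.pairs}.
\end{proof}

Since $\tau_*\le\tau$, this replacement can only shorten the blocks in \eqref{eqn:qn}, and so can only decrease the two complexity measures. The proposition is not used in the proof of the theorem.

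\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof.main}

The dependence of the data enters only through the next lemma, which is proved in Section \ref{sec:proof.finite}.

\begin{lemma}\label{lem:finite}
Let $n,q,N\in\mathbb N$, and let $\mathcal G\subseteq\mathcal C$ consist of $N$ functions, each with $\|g\|_{\infty,q}\le1/2$. Then
\[
E\max_{g\in\mathcal G}\big(S_n[g]-4n\|g\|_{2,q}^2-2\log N\big)_+\le\frac32\Big(1+\frac{n\tau(q)}q\Big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that the right-hand side is finite.\footnote{Then $\mathcal F$ is totally bounded for $\|\cdot\|_{L^\infty}$. So the supremum in the theorem and those defining $D$ can be taken over countable sets, and are measurable.} Take admissible sequences $(\mathcal A_l)$ and $(\mathcal B_l)$, of orders $a$ and $b$, for which
\[
A:=\sup_{f\in\mathcal F}\sum_{l\ge0}2^{l/2}\|D(f,\mathcal A_l)\|_{2,\mathbf q(l)}
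\quad\text{and}\quad
B:=\sup_{f\in\mathcal F}\sum_{l\ge0}2^l\|D(f,\mathcal B_l)\|_{\infty,\mathbf q(l)}
\]
are finite. Since $a,b\ge1$, the common refinement of $\mathcal A_l$ and $\mathcal B_l$ has at most $2^{2^{l+1}}$ cells. Choose a point in each cell, let $\pi_lf$ be the point chosen in the cell of $f$, and put $\Delta_lf:=\pi_{l+1}f-\pi_lf$. This link is determined by the cell of $f$ at level $l+1$. Hence $\mathcal H_l:=\{\pm\Delta_lf:f\in\mathcal F\}$ has at most $2\cdot2^{2^{l+2}}$ elements, and $2\log\card\mathcal H_l\le7\cdot2^l$.

We rescale each $h\in\mathcal H_l$ by setting
\[
c_l(h):=2^l\|h\|_{\infty,\mathbf q(l)}+2^{l/2}\sqrt n\,\|h\|_{2,\mathbf q(l)},
\qquad g_{l,h}:=\frac{2^{l-1}h}{c_l(h)}\in\mathcal C,
\]
with $g_{l,0}:=0$. Then $\|g_{l,h}\|_{\infty,\mathbf q(l)}\le1/2$ and $4n\|g_{l,h}\|^2_{2,\mathbf q(l)}\le2^l$. By Lemma \ref{lem:finite},
\[
R_l:=\max_{h\in\mathcal H_l}\big(S_n[g_{l,h}]-8\cdot2^l\big)_+
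\quad\text{satisfies}\quad
E[R_l]\le\frac32\Big(1+\frac{n\tau(\mathbf q(l))}{\mathbf q(l)}\Big).
\]
Let $Z:=16+\sum_{l\ge0}2^{1-l}R_l$. Then $E[Z]\le22+3\kappa_n(\mathbf q)$ and, as $\mathcal H_l$ is symmetric,
\begin{align}\label{eqn:links}
|S_n[h]|\le2^{1-l}c_l(h)\,(8\cdot2^l+R_l)\le Z\,c_l(h),\qquad\forall l\ge0,\ \forall h\in\mathcal H_l.
\end{align}

It remains to sum along the chain. Since $\|f-\pi_lf\|_{L^\infty}\le2^{-l}B$, the series $\sum_{l\ge0}\Delta_lf$ converges uniformly to $f-\pi_0f$. Also, $|\Delta_lf|$ is bounded pointwise by both $D(f,\mathcal A_l)$ and $D(f,\mathcal B_l)$. Therefore \eqref{eqn:links} gives
\[
|S_n[f-\pi_0f]|\le Z\sum_{l\ge0}c_l(\Delta_lf)\le Z\,(B+\sqrt n\,A),\qquad\forall f\in\mathcal F.
\]
The point $\pi_0f$ is the same for all $f$, so $\sup_{f,f_0}|G_n[f-f_0]|\le2Z(B/\sqrt n+A)$. Take expectations, and then the infimum over the two admissible sequences. In view of the factor $\sqrt2$ in Definition \ref{def:gamma}, this is the claimed bound. The last assertion holds because $\kappa_n(\mathbf q_n)<5$ and $37\sqrt2<53$.
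\end{proof}

\subsubsection{Proof of Lemma \ref{lem:finite}}\label{sec:proof.finite}

Let $J:=\lceil n/q\rceil$. For $1\le j\le J$, let $I_j$ be the set of integers $i\le n$ with $(j-1)q<i\le jq$, and let $m_j\le q$ be its size. Write $E_j:=E[\,\cdot\mid\mathcal M^{jq}]$ for $j\ge-1$. For $g\in\mathcal G$, put
\[
Y_j(g):=\sum_{i\in I_j}\big(g(X_i)-E[g(X_0)]\big),
\qquad
\xi_j(g):=\exp\big(Y_j(g)-4m_j\|g\|_{2,q}^2\big).
\]

We first treat a single block. Whatever the values of the data, $|Y_j(g)|\le1$. Moreover, $E[Y_j(g)]=0$, and $E[Y_j(g)^2]\le4m_j\|g\|^2_{2,q}$ by Lemma \ref{lem:var}. Since $e^y\le1+y+y^2$ on $[-1,1]$, it follows that $E[\xi_j(g)]\le1$.

The exponential is $e$-Lipschitz on $(-\infty,1]$. So, by \eqref{eqn:lip}, $(2q/e)\,\xi_j(g)$ belongs to $\Lambda_{m_j}$ as a function of $(X_i)_{i\in I_j}$. Let $W_j:=\max_{g\in\mathcal G}|E_{j-2}[\xi_j(g)]-E[\xi_j(g)]|$. Shifting time by $(j-1)q$ in definition \eqref{eqn:tau}, and using $e<3$, we obtain
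\begin{align}\label{eqn:block}
W_j\ge0,\qquad E_{j-2}[\xi_j(g)]\le1+W_j\quad\forall g\in\mathcal G,
\qquad E[W_j]\le\frac{3m_j\tau(q)}{2q}.
\end{align}

We now multiply the blocks of each parity. Define $w_{-1}(g)=w_0(g):=1$ and
\[
w_j(g):=w_{j-2}(g)\,\xi_j(g)\quad(1\le j\le J),
\qquad
V_j:=1+\frac1N\sum_{g\in\mathcal G}w_j(g)\quad(-1\le j\le J).
\]
Each $w_{j-2}(g)$ is positive and $\mathcal M^{(j-2)q}$-measurable, so \eqref{eqn:block} gives $E_{j-2}[V_j]\le(1+W_j)V_{j-2}$. By the conditional Jensen inequality,
\[
E[\log V_j]\le E\big[\log E_{j-2}[V_j]\big]\le E[\log V_{j-2}]+E[W_j].
\]
Summing over $j=1,\dots,J$, and using $V_{-1}=V_0=2$ and $\sum_jm_j=n$, we get
\[
E[\log(V_JV_{J-1})]\le2\log2+\frac{3n\tau(q)}{2q}\le\frac32\Big(1+\frac{n\tau(q)}q\Big).
\]
This proves the lemma, because $V_JV_{J-1}\ge1$ and, for every $g\in\mathcal G$,
\[
V_JV_{J-1}\ge N^{-2}w_J(g)w_{J-1}(g)=\exp\big(S_n[g]-4n\|g\|^2_{2,q}-2\log N\big).\tag*{$\square$}
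\]

\subsection{Proof of Proposition \ref{pro:pairs}}\label{sec:proof.pairs}

\begin{proof}
Definition \eqref{eqn:tau} was used only for the bound $\tau\le2$ and for \eqref{eqn:block}. It is thus enough to establish \eqref{eqn:block} with $\tau_*$ in place of $\tau$. We do so for
\[
W_j:=\max_{g\in\mathcal G}\big|E_{j-2}[Y_j(g)+Y_j(g)^2]-E[Y_j(g)+Y_j(g)^2]\big|.
\]
With $v:=4m_j\|g\|_{2,q}^2$, we have $E_{j-2}[\xi_j(g)]\le e^{-v}(1+v+W_j)\le1+W_j$.

Let $\bar g:=g-E[g(X_0)]$, so that $|\bar g|\le1/q$. By \eqref{eqn:lip}, the functions $2q\bar g$ and $q^2\bar g^2$ belong to $\Lambda_1$, and $(x,x')\mapsto2q^2\bar g(x)\bar g(x')$ belongs to $\Lambda_2$. Expand $Y_j(g)+Y_j(g)^2$ into $m_j$ linear and $m_j^2$ quadratic terms; off-diagonal terms occur only if $q\ge2$. Taking the maximum over $g$ in each term separately gives
\[
E[W_j]\le m_j\frac{\tau_*(q)}{2q}+m_j^2\frac{\tau_*(q)}{q^2}\le\frac{3m_j\tau_*(q)}{2q}.\qedhere
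\]
\end{proof}

\appendix

\bigskip
\begin{center}
{\huge Appendix}
\end{center}

\section{Supplementary Lemma}

The following is Rio's variance bound \cite{Rio} in the normalization \eqref{eqn:alpha}. We include its proof to keep the argument self-contained.

\begin{lemma}\label{lem:var}
For any bounded measurable $h$ and integers $1\le m\le q$,
\[
\Var\Big(\sum_{i=1}^mh(X_i)\Big)\le4m\|h\|_{2,q}^2.
\]
\end{lemma}

\begin{proof}
Write $h=\int_0^\infty h_s\,ds$ with $h_s:=\operatorname{sign}(h)1\{|h|>s\}$. Conditioning on $\mathcal M^{-k}$ shows that $|\Cov(h_s(X_{-k}),h_t(X_0))|\le\alpha(k)$. The same quantity is at most $2H_h(s)$ and at most $2H_h(t)$, because $|\Cov(U,U')|\le2E|U|$ whenever $|U'|\le1$. Hence it is at most
\[
2\min\{\alpha(k),H_h(s),H_h(t)\}=2\int_0^11\{u\le\alpha(k)\}\,1\{u<H_h(s)\}\,1\{u<H_h(t)\}\,du.
\]
Integrating over $s,t>0$ and using $\int_0^\infty1\{u<H_h(s)\}\,ds=Q_h(u)$, we obtain
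\[
|\Cov(h(X_{-k}),h(X_0))|\le2\int_0^11\{u\le\alpha(k)\}\,Q_h^2(u)\,du.
\]
By stationarity, the variance is at most $2m\sum_{k=0}^{m-1}|\Cov(h(X_{-k}),h(X_0))|\le4m\|h\|^2_{2,q}$.
\end{proof}

\end{document}
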